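\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Theorem}[definition]{Theorem}
\newtheorem{Proposition}[definition]{Proposition}
\newtheorem{Lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\DC}{\mathcal{DC}_\infty}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\cE}{\mathcal E}

\title{Synthetic and distributional lower Ricci bounds\\
for $C^1$-metrics: a short proof of their equivalence}
\author{Claude}
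\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that, for a $C^1$-Riemannian metric on a compact manifold, the
distributional bound $\Ric\ge K$ is equivalent to the corresponding synthetic bound of Lott and
Villani. This contains both main theorems of Kunzinger, Oberguggenberger and Vickers, and
dispenses with the $C^{1,1}$-regularity and the convergence assumption in the second of them.
The distributional bound is obtained by linearising entropy convexity along the flow of a
gradient field. No optimal maps, Jacobi fields, heat flow or $\mathrm{RCD}$-calculus enter this
argument.
\end{abstract}

\section{Introduction}

Optimal transport allows one to express a lower Ricci curvature bound without differentiating
the metric. On a smooth manifold such a bound is equivalent to the convexity of entropy
functionals along Wasserstein geodesics (\cite{CMS,vRS}), and Lott--Villani and Sturm took this
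property as a definition for metric measure spaces (\cite{LV,Sturm}, cf.\ \cite{Vil}). A metric of
class $C^1$ also has a Ricci tensor in the sense of distributions (\cite{LM,Graf}), which leads to
a second notion of lower bound.

The two notions were compared by Kunzinger, Oberguggenberger and Vickers in \cite{KObV}. On
compact manifolds they showed that the distributional bound implies the synthetic one for
$C^1$-metrics (\cite[Th.\ 5.4]{KObV}). They proved the converse for $C^{1,1}$-metrics, assuming
that the differentials of certain regularised transport maps converge almost everywhere
(\cite[Th.\ 6.3]{KObV}). The first implication was extended to Lipschitz metrics in \cite{KOhV}.
Mondino and Ryborz (\cite{MR}) established the equivalence of distributional bounds with the
curvature-dimension condition for weighted manifolds with continuous metrics and
$L^2_{\mathrm{loc}}$-Christoffel symbols, subject to a volume growth condition. To reach the
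distributional bound they show that the space is an $\mathrm{RCD}$-space, and then use the Bochner
inequality obtained from the heat flow in \cite{AGS14}, Gigli's second order calculus
(\cite{Gigli}), parabolic regularity theory and a covering argument.

Here we prove both implications for $C^1$-metrics on compact manifolds
(Theorems \ref{th:forward} and \ref{th:converse}). The setting of \cite{MR} is more general, so
what is new is the proof. It uses no result of \cite{KObV,Graf,MR}. From optimal transport it needs
only the standard facts (T1)--(T3) listed in Section \ref{sec:ot}.

The main simplification concerns the passage from synthetic to distributional bounds. Both
\cite{KObV} and the classical proofs construct a Wasserstein geodesic and compute its Jacobian.
We prescribe only the endpoints, namely a measure $e^f\nu$ and its image under the flow of a
gradient field for a short time. Along the unknown geodesic between them, Jensen's inequality
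bounds the entropy from below by the integral of $f$. This integral can be differentiated twice
using nothing but the geodesic equation, and the Bochner inequality results.

The inequality \eqref{eq:tangent} that appears in this argument is a Riemannian form of a
transport inequality of Bobkov and Ledoux (\cite{BL}, see \cite[Prop.\ 1]{CE}). Linearising such
inequalities is a known way of proving Poincar\'e and Brascamp--Lieb inequalities (\cite{OV},
\cite[Sec.\ 3]{CE}). Our observation is that this linearisation needs only one derivative of the
metric and recovers the full curvature bound. For the other implication we keep the strategy of
\cite{KObV}, regularisation followed by a limit, and give short direct proofs of both steps.

Sections \ref{sec:ot} and \ref{sec:ricci} set up the two notions. Section \ref{sec:reg} contains a
commutator estimate, which serves in both directions, and the regularisation of the metric. The
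two theorems are proved in Sections \ref{sec:forward} and \ref{sec:converse}.

\section{Optimal transport for $C^1$-metrics}\label{sec:ot}

Throughout, $M$ is a compact connected smooth $n$-manifold without boundary, $g$ is a
$C^1$-Riemannian metric on $M$ with distance $d$, $\nu:=\vol_g/\vol_g(M)$, and $K\in\R$. We write
$P_2(M)$ for the Borel probability measures on $M$ with the quadratic Wasserstein distance $W_2$.
Geodesics in $(M,d)$ and in $P_2(M)$ are understood to be minimising and parametrised with
constant speed on $[0,1]$.

The class $\DC$ consists of the continuous convex functions $U:[0,\infty)\to\R$ with $U(0)=0$ for
which $u(\tau):=e^{-\tau}U(e^\tau)$ is convex on $\R$. Since $U(r)/r$ is non-decreasing, so is $u$.
In terms of $u$, the functional $U_\nu$ and the constant $\lambda_K(U)$ of \cite{LV} are
\begin{equation}\label{eq:U}
U_\nu(m)=\int_M u\Big(\log\frac{dm}{d\nu}\Big)\,dm\in(-\infty,\infty],\qquad
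\lambda_K(U)=\inf_{\tau\in\R}Ku'_+(\tau)\in[-\infty,\infty).
\end{equation}
Here $dm/d\nu:=\infty$ on a $\nu$-null set carrying the singular part of $m$, and
$u(\infty):=\sup u$. For $U(r)=r\log r$ we have $\lambda_K(U)=K$, and we write $\Ent$ for $U_\nu$.

\begin{definition}[{\cite[Def.\ 0.7]{LV}}]
The space $(M,d,\nu)$ has \emph{$\infty$-Ricci curvature bounded below by $K$} if any
$\mu_0,\mu_1\in P_2(M)$ are joined by a geodesic $(\mu_s)$ such that
\begin{equation}\label{eq:convex}
U_\nu(\mu_s)\le(1-s)U_\nu(\mu_0)+sU_\nu(\mu_1)-\tfrac12\lambda_K(U)\,s(1-s)W_2(\mu_0,\mu_1)^2
\end{equation}
for all $U\in\DC$ and $s\in[0,1]$. Requiring this only for $U(r)=r\log r$ gives the condition
$\CD(K,\infty)$ of \cite{Sturm}.
\end{definition}

We shall use the following facts. The first two hold on every compact length space.
\begin{itemize}
\item[(T1)] $P_2(M)$ is compact, $W_2$ metrises weak convergence, and each $U_\nu$ is lower
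semicontinuous (\cite[Sec.\ 1.3, App.\ B]{LV}).
\item[(T2)] For each geodesic $(\mu_s)$ in $P_2(M)$ there is a probability measure $\Pi$ on the
geodesics $\gamma$ of $(M,d)$ under which $\gamma_s$ has law $\mu_s$ for all $s$, and
$\int d(\gamma_0,\gamma_1)^2\,d\Pi=W_2(\mu_0,\mu_1)^2$ (\cite[Cor.\ 7.22]{Vil}).
\item[(T3)] If $g$ is \emph{smooth} and $\Ric(g)\ge Kg$, then $(M,d,\nu)$ has $\infty$-Ricci
curvature bounded below by $K$ (\cite[Th.\ 0.12]{LV}).
\end{itemize}

The Christoffel symbols of $g$ are continuous. Hence for smooth $f$ the gradient $\nabla f$ is of
class $C^1$, and $(\Hess f)_{ij}=\partial_i\partial_jf-\Gamma^k_{ij}\partial_kf$ is continuous. The
next lemma is classical (cf.\ \cite{SS}).

\begin{Lemma}\label{lem:geod}
Every geodesic $\gamma$ of $(M,d)$ is of class $C^2$, has speed $d(\gamma_0,\gamma_1)$, and
satisfies $(f\circ\gamma)''=\Hess f(\dot\gamma,\dot\gamma)$ for all $f\in C^\infty(M)$.
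\end{Lemma}
\begin{proof}
As $g$ is continuous, the metric speed of a Lipschitz curve is the $g$-norm of its velocity almost
everywhere. So $\gamma$ has the stated speed and minimises $\int|\dot\gamma|^2\,ds$ among Lipschitz
curves with the same endpoints. The first variation in a chart gives
$(g_{ij}\dot\gamma^j)'=\frac12\partial_ig_{jk}\,\dot\gamma^j\dot\gamma^k$ in distributions. The
right hand side is bounded, so $\dot\gamma$ is continuous. Then the right hand side is continuous,
so $\dot\gamma\in C^1$. Thus $\ddot\gamma^k+\Gamma^k_{ij}\dot\gamma^i\dot\gamma^j=0$ holds
classically, and the chain rule finishes the proof.
\end{proof}

\section{The Ricci tensor of a $C^1$-metric}\label{sec:ricci}

For $\Omega\subseteq\R^n$ open, let $\cE(\Omega)$ be the space of distributions
$T=\partial_kF^k+G$ with $F^k$ and $G$ continuous. They act on $\psi\in C^1_c(\Omega)$ by
\begin{equation}\label{eq:pairing}
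\langle T,\psi\rangle=\int\big(G\psi-F^k\partial_k\psi\big)\,dy.
\end{equation}
In particular they can be multiplied by $C^1$-functions, and the Leibniz rule holds. In a chart
the distributional Ricci tensor of $g$ has the components
\begin{equation}\label{eq:ric}
\Ric_{ij}=\partial_k\Gamma^k_{ij}-\partial_j\Gamma^k_{ik}
+\Gamma^k_{kl}\Gamma^l_{ij}-\Gamma^k_{jl}\Gamma^l_{ik}\in\cE(\Omega)
\end{equation}
(cf.\ \cite{LM}, \cite[Sec.\ 3]{KObV}). Hence, for a $C^1$-vector field $X$, the distribution
$\Ric(X,X)$ acts continuously on $C^1$-densities. Suppressing indices, the Leibniz rule gives
\begin{equation}\label{eq:quasilinear}
\Ric(g)=A(g)\,\partial^2g+Q(g,\partial g),
\end{equation}
where $A$ and $Q$ are the same smooth functions as for smooth metrics. We put $S:=\Ric(g)-Kg$.
The \emph{distributional bound} $\Ric\ge K$ means that $S(Y,Y)$ is a non-negative distribution
for every smooth vector field $Y$.

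\begin{Lemma}\label{lem:bochner}
Let $\phi,f\in C^\infty(M)$, $X:=\nabla\phi$, $\mu:=e^f\nu$ and $q:=\Delta\phi+X(f)$. Then
\[
\int_M\big(q^2+\Hess f(X,X)\big)\,d\mu=\langle\Ric(X,X),\mu\rangle+\int_M|\Hess\phi|^2\,d\mu.
\]
\end{Lemma}
\begin{proof}
For smooth $g$, the operator $L:=\Delta+g(\nabla f,\nabla\,\cdot\,)$ is symmetric in $L^2(\mu)$ and
$q=L\phi$. The claim is then the integral of Bochner's formula
\[
\tfrac12L|X|^2-X(L\phi)=|\Hess\phi|^2+(\Ric-\Hess f)(X,X).
\]
In general, approximate $g$ in $C^1$ by smooth metrics, keeping $\phi$ and $f$ fixed. Then $X$ and
the density of $\mu$ converge in $C^1$, while $q$, the Hessians and the Christoffel symbols converge
uniformly. So all terms converge, the Ricci term by \eqref{eq:pairing}, \eqref{eq:ric} and a
partition of unity.
\end{proof}

\section{Regularisation of distributional Ricci bounds}\label{sec:reg}

Fix a smooth $\rho\ge0$ with compact support in the unit ball and $\int\rho=1$. Set
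$\rho_\eps:=\eps^{-n}\rho(\,\cdot\,/\eps)$ and $T_\eps:=T*\rho_\eps$. The following estimate is a
version of Friedrichs' lemma, in the spirit of \cite[Lem.\ 4.7--4.9]{Graf}.

\begin{Lemma}\label{lem:comm}
Let $T\in\cE(\Omega)$ and let $C\subseteq\Omega$ be compact. There is a function $\omega$ with
$\omega(\eps)\to0$ as $\eps\to0$ such that, for all small $\eps$, all $x\in C$ and all
$a\in C^1(\Omega)$,
\[
|T_\eps(x)|\le\frac{\omega(\eps)}{\eps},\qquad
|(aT)_\eps(x)-a(x)T_\eps(x)|\le\omega(\eps)\sup_{B_\eps(x)}|Da|.
\]
\end{Lemma}
\begin{proof}
For $b\in C^1(\Omega)$ put $N:=|b(x)|/\eps+\sup_{B_\eps(x)}|Db|$ and
$\psi:=b\,\rho_\eps(x-\cdot\,)$. Since $|b|\le\eps N$ on $B_\eps(x)$, we have
$\|\psi\|_{L^1}\le\eps N$ and $\|D\psi\|_{L^1}\le(1+\|D\rho\|_{L^1})N$. As $\int\partial_k\psi=0$,
we may replace $F^k$ by $F^k-F^k(x)$ in \eqref{eq:pairing}. Therefore
\[
|(bT)_\eps(x)|=|\langle T,\psi\rangle|
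\le\Big(\eps\sup_{B_\eps(x)}|G|+(1+\|D\rho\|_{L^1})\sup_{B_\eps(x)}|F-F(x)|\Big)N.
\]
The bracket tends to $0$ uniformly in $x\in C$. Now take $b=1$ and $b=a-a(x)$.
\end{proof}

The next result corresponds to \cite[Th.\ 4.3]{KObV}. We mollify $g$ first and localise
afterwards, so that each local piece is itself a metric with almost the required bound.

\begin{Proposition}\label{prop:smooth}
If $\Ric\ge K$ in distributions, then there are smooth metrics $h_\eps$ on $M$ with $h_\eps\to g$
in $C^1$ and $\Ric(h_\eps)\ge(K-o(1))h_\eps$ as $\eps\to0$.
\end{Proposition}
\begin{proof}
All error terms are locally uniform. Call a family $h_\eps$ of locally defined smooth metrics
\emph{admissible} if, in coordinates,
\[
h_\eps=g+O(\eps),\qquad\partial h_\eps=\partial g+o(1),\qquad\partial^2h_\eps=o(1/\eps).
\]
This property does not depend on the chart. For such a family
$(A(h_\eps)-A(g))\partial^2h_\eps=o(1)$, so \eqref{eq:quasilinear} gives
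\begin{equation}\label{eq:affine}
\Ric(h_\eps)=A(g)\,\partial^2h_\eps+Q(g,\partial g)+o(1).
\end{equation}

In a single chart, the componentwise convolution $g_\eps$ is admissible by the first estimate in
Lemma \ref{lem:comm}, applied to $T=\partial^2g$. The second estimate with $a=A(g)$, together with
\eqref{eq:affine}, shows that $\Ric(g_\eps)=(\Ric(g))_\eps+o(1)$. Applying the curvature bound to
vector fields with locally constant components, we see that the matrix $(S_{ij})_\eps$ is positive
semidefinite. Hence $\Ric(g_\eps)\ge(K-o(1))g$.

Now take a finite atlas with a subordinate partition of unity $(\chi_\alpha)$. Let $g^\alpha_\eps$
be the convolution formed in the chart $\alpha$, and set $h_\eps:=\sum\chi_\alpha g_\eps^\alpha$.
In any chart, $g^\alpha_\eps\to g$ in $C^1$ and $\sum\partial\chi_\alpha=0=\sum\partial^2\chi_\alpha$,
so
\[
\partial^2h_\eps=\sum\chi_\alpha\,\partial^2g^\alpha_\eps+o(1).
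\]
Together with $h_\eps-g=\sum\chi_\alpha(g^\alpha_\eps-g)$, this shows that $h_\eps$ is admissible.
Using \eqref{eq:affine} for $h_\eps$ and for each $g_\eps^\alpha$, we obtain
$\Ric(h_\eps)=\sum\chi_\alpha\Ric(g^\alpha_\eps)+o(1)\ge(K-o(1))h_\eps$.
\end{proof}

\section{From distributional bounds to displacement convexity}\label{sec:forward}

It remains to pass to the limit in (T3). This is an easy case of the stability argument of
\cite{LV}, since all metrics live on the same manifold and the endpoints can be kept fixed.

\begin{Theorem}\label{th:forward}
Let $g$ be a $C^1$-Riemannian metric on a compact connected manifold $M$ with $\Ric\ge K$ in
distributions. Then $(M,d,\nu)$ has $\infty$-Ricci curvature bounded below by $K$.
\end{Theorem}
\begin{proof}
By Proposition \ref{prop:smooth} there are smooth metrics $h_k\to g$ with $\Ric(h_k)\ge K_kh_k$ and
$K_k\to K$. Since $h_k\to g$ uniformly, their Wasserstein distances and normalised volumes satisfy
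$W_2^{(k)}/W_2\to1$ uniformly and $\eta_k:=\sup|\log(d\nu_k/d\nu)|\to0$.

Let $\mu_0\ne\mu_1$, and let $(\mu^k_s)$ be the $W_2^{(k)}$-geodesic from $\mu_0$ to $\mu_1$
provided by (T3). By (T1) and the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a
$W_2$-geodesic $(\mu_s)$. We verify \eqref{eq:convex} along it for $0<s<1$ and any $U\in\DC$.

Suppose first that $u$ has a finite Lipschitz constant $\ell$. By \eqref{eq:U},
\[
U_\nu-\ell\eta_k\le U_{\nu_k}\le U_\nu+\ell\eta_k,\qquad
|\lambda_{K_k}(U)-\lambda_K(U)|\le\ell\,|K_k-K|.
\]
So \eqref{eq:convex} follows from the corresponding inequality for $h_k$ and the lower
semicontinuity of $U_\nu$.

In general, let $u_j$ equal $u$ on $(-\infty,j]$ and continue affinely with slope $u'_+(j)$. These
functions are convex, non-decreasing and Lipschitz, and $u_j\uparrow u$ on $(-\infty,\infty]$. The
function $U_j(r):=r\,u_j(\log r)$ agrees with $U$ near $0$ and has the non-decreasing right
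derivative $(u_j+(u_j)'_+)(\log r)$, so $U_j\in\DC$. Moreover, $(U_j)_\nu\le U_\nu$ and
$\lambda_K(U_j)\ge\lambda_K(U)$. By the first case, $(U_j)_\nu(\mu_s)$ is therefore at most the
right hand side of \eqref{eq:convex}. Monotone convergence concludes the proof.
\end{proof}

\section{From displacement convexity to distributional bounds}\label{sec:converse}

In this section we assume only that $(M,d,\nu)$ satisfies $\CD(K,\infty)$. The central step is the
following inequality, in which no curvature term appears.

\begin{Proposition}\label{prop:key}
Let $\phi,f\in C^\infty(M)$, and let $X,\mu,q$ be as in Lemma \ref{lem:bochner}. With
$B:=\Hess f-Kg$,
\[
\int_M\big(q^2+B(X,X)\big)\,d\mu\ge0.
\]
\end{Proposition}
\begin{proof}
Adding a constant to $f$, we may assume that $\mu$ is a probability measure. Then
\[
H(m):=\Ent(m)-\int_M f\,dm
\]
is the entropy of $m$ relative to $\mu$. Thus $H(\mu)=0$, and $H\ge0$ by Jensen's inequality. Let
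$\Phi_t$ be the flow of the $C^1$-field $X$. For $t>0$ put $m_t:=(\Phi_t)_\#\mu$ and
$W_t:=W_2(\mu,m_t)$. Let $(\mu_s)$ be a geodesic from $\mu$ to $m_t$ given by $\CD(K,\infty)$, and
let $\Pi_t$ represent it as in (T2).

\emph{Step 1: A transport inequality.} Insert $\Ent(\mu_s)\ge\int f\,d\mu_s$ into \eqref{eq:convex}
and divide by $s$. This gives
\[
0\le H(m_t)+\int\Big(f(\gamma_1)-f(\gamma_0)-\frac{f(\gamma_s)-f(\gamma_0)}{s}\Big)\,d\Pi_t
-\frac K2(1-s)W_t^2.
\]
Let $s\to0$. The integrand is bounded, and by Lemma \ref{lem:geod} and Taylor's formula it converges
to $\int_0^1(1-s)\Hess f(\dot\gamma_s,\dot\gamma_s)\,ds$. Also,
$W_t^2=\int|\dot\gamma_s|^2\,d\Pi_t$ for every $s$. Writing $P_t$ for the product of $\Pi_t$ and
Lebesgue measure on $[0,1]$, we arrive at
\begin{equation}\label{eq:tangent}
0\le H(m_t)+\int(1-s)\,B(\dot\gamma_s,\dot\gamma_s)\,dP_t.
\end{equation}
We now expand both terms to second order as $t\to0$.

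\emph{Step 2: The entropy term.} The continuous function $q$ is the divergence of $X$ with respect
to $\mu$. By Liouville's formula $m_t=r_t\mu$, where
\[
r_t=\exp\Big(-\int_0^tq\circ\Phi_{-\tau}\,d\tau\Big)=1-tq+o(t)
\]
uniformly on $M$. Consequently,
\begin{equation}\label{eq:entropy}
H(m_t)=\int_M(r_t\log r_t-r_t+1)\,d\mu=\frac{t^2}2\int_Mq^2\,d\mu+o(t^2).
\end{equation}

\emph{Step 3: The transport term.} Set $V:=\dot\gamma_s/t$ and $E:=\int|X|^2\,d\mu$. We claim that
$V$ is close to $X(\gamma_s)$ in $L^2(P_t)$ (compare \cite[Prop.\ 8.4.6]{AGS08}). Since $\Phi_t$
transports $\mu$ to $m_t$,
\[
\int|V|^2\,dP_t=\frac{W_t^2}{t^2}\le\int_M\frac{d(x,\Phi_t(x))^2}{t^2}\,d\mu(x)\le E+o(1).
\]
Since $X$ is the gradient of $\phi$,
\[
\int g(V,X(\gamma_s))\,dP_t=\frac1t\int\big(\phi(\gamma_1)-\phi(\gamma_0)\big)\,d\Pi_t
=\int_M\frac{\phi\circ\Phi_t-\phi}{t}\,d\mu=E+o(1).
\]
Finally, $W_2(\mu_s,\mu)\le W_t\to0$, so $\mu_s\to\mu$ weakly, uniformly in $s$. In particular
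$\int|X(\gamma_s)|^2\,dP_t=E+o(1)$. Expanding the square now yields
$\int|V-X(\gamma_s)|^2\,dP_t\to0$, as claimed. The tensor $B$ is continuous, so the Cauchy--Schwarz
inequality and the weak convergence of $\mu_s$ give
\begin{equation}\label{eq:transport}
\int(1-s)B(V,V)\,dP_t=\int_0^1(1-s)\int_MB(X,X)\,d\mu_s\,ds+o(1)
=\frac12\int_MB(X,X)\,d\mu+o(1).
\end{equation}
Divide \eqref{eq:tangent} by $t^2$, insert \eqref{eq:entropy} and \eqref{eq:transport}, and let
$t\to0$.
\end{proof}

By Lemma \ref{lem:bochner}, Proposition \ref{prop:key} says that the distribution
$S(X,X)+|\Hess\phi|^2$ is non-negative on $w\nu$ for every smooth function $w=e^f>0$. Every
non-negative $C^1$-function is a $C^1$-limit of such $w$. We have therefore proved the Bochner
inequality
\begin{equation}\label{eq:bochner}
S(\nabla\phi,\nabla\phi)\ge-|\Hess\phi|^2\quad\text{in distributions, for all }\phi\in C^\infty(M).
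\end{equation}
To remove the right hand side we use the customary quadratic test functions (cf.\
\cite[Sec.\ 6]{KObV}) together with Lemma \ref{lem:comm}.

\begin{Theorem}\label{th:converse}
Let $g$ be a $C^1$-Riemannian metric on a compact connected manifold $M$. If $(M,d,\nu)$ has
$\infty$-Ricci curvature bounded below by $K$, or merely satisfies $\CD(K,\infty)$, then
$\Ric\ge K$ in distributions.
\end{Theorem}
\begin{proof}
We work in a chart and fix a compact subset $C$ of it. Given $x\in C$ and a Euclidean unit vector
$v$, put $\xi_k:=g_{kl}(x)v^l$. Choose $\phi\in C^\infty(M)$ such that, on a fixed compact
neighbourhood of $C$,
\[
\phi(y)=\xi_k(y^k-x^k)+\tfrac12\,\xi_k\Gamma^k_{ij}(x)(y^i-x^i)(y^j-x^j).
\]
Then $X:=\nabla\phi$ satisfies $X(x)=v$ and is bounded in $C^1$ on this neighbourhood, uniformly in
$x$ and $v$. Moreover,
\[
(\Hess\phi)_{ij}(y)=\xi_k\Gamma^k_{ij}(x)-\Gamma^k_{ij}(y)\,\partial_k\phi(y)
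\]
is $o(1)$ on $B_\eps(x)$ as $\eps\to0$, again uniformly. Apply Lemma \ref{lem:comm} with $T=S_{ij}$
and $a=X^iX^j$, and then \eqref{eq:bochner}:
\[
v^iv^j(S_{ij})_\eps(x)=(X^iX^jS_{ij})_\eps(x)+o(1)\ge-\big(|\Hess\phi|^2\big)_\eps(x)+o(1)=o(1),
\]
uniformly in $x$ and $v$. Hence for each smooth vector field $Y$ we have
$Y^iY^j(S_{ij})_\eps\ge-o(1)$ locally uniformly in the chart. The left hand side converges to
$S(Y,Y)$ in distributions, so $S(Y,Y)\ge0$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{th:forward} uses only the uniform convergence of the metrics $h_k$. For a
$C^1$-metric on a compact connected manifold we have thus shown the equivalence of four conditions:
the distributional bound $\Ric\ge K$; being a uniform limit of smooth metrics $h_k$ with
$\Ric(h_k)\ge(K-o(1))h_k$; the $\infty$-Ricci bound $K$; and $\CD(K,\infty)$. Whether the last two
agree below $C^2$ is one of the questions raised at the end of \cite{KObV}.
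\end{remark}

The continuity of the Christoffel symbols is used in both directions, most visibly in Lemma
\ref{lem:comm} and in \eqref{eq:transport}. As written, the argument therefore does not reach the
rougher metrics of \cite{KOhV,MR}. It would be interesting to know whether the linearisation in
Proposition \ref{prop:key} can be carried out in those classes, or for timelike Ricci bounds in
Lorentzian signature.

\end{document}
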